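\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the dichotomy for the profile\\ of a self-similar growth-fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
The genealogical tree of a self-similar growth-fragmentation carries an intrinsic area measure. Ged \cite{G19} proved that the distribution of this area by height is absolutely continuous if $\alpha>-\omega_-$ and singular otherwise, where $\alpha<0$ is the index of self-similarity and $\omega_-$ is the Malthusian parameter. We give a short proof of this theorem. Both regimes, including the critical value, follow from one elementary inequality applied to the first generation of cells. We need no Fourier analysis, no spinal decomposition, no truncation, and no regularity theory for exponential functionals.
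\end{abstract}

\textit{Classification MSC:} 60J25; 60G18; 60G30

\section{Introduction}

Consider a rooted continuum tree with a finite measure, and let $A(t)$ be the mass lying at height at most $t$. The tree has a \textit{profile} when $A$ is absolutely continuous, and the profile is then the derivative of $A$. This note is about deciding when that happens for the trees of self-similar growth-fragmentations.

For conservative fragmentations of index $\alpha<0$, Haas \cite{H04} found, under mild assumptions, that the transition occurs at $\alpha=-1$. Growth-fragmentations were introduced by Bertoin \cite{B17}, and their intrinsic area by Bertoin, Budd, Curien and Kortchemski \cite{BBCK18}. Ged \cite{G19} showed that in this setting the transition occurs at $\alpha=-\omega_-$, where $\omega_-$ is the first root of the cumulant function.

The proof in \cite{G19}, which develops that of \cite{H04}, is the only one we know of. It samples two leaves, computes the law of the difference of their heights by a spinal decomposition, and applies Plancherel's theorem. When the total area has infinite variance, the computation has to be carried out on a truncated tree. Singularity comes from a separate argument, which counts the fragments alive at a given time. Both parts use results of Patie and Savov \cite{PS18} on the density $k$ of an exponential functional, namely that $k$ is bounded and vanishes at $0$.

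We work instead with the decomposition of $\dd A$ into rescaled copies of itself, one for each child of the initial cell. A child of size $x$ multiplies masses by $x^{\omega_-}$ and heights by $x^{-\alpha}$, so it multiplies densities by $x^{\omega_-+\alpha}$. Lemma \ref{lem:main} turns this observation into a two-sided inequality. Its upper bound gives absolute continuity when $\omega_-+\alpha>0$, and its lower bound gives singularity when $\omega_-+\alpha\leq0$. About $k$, we only need that $k\log^+k$ is integrable and that $k$ is positive near $0$. Both facts are read from one identity, obtained by inserting a jump in a L\'evy process.

Several of the ideas have precedents. Barral and Feng \cite{BF18} use a martingale of densities to prove a similar dichotomy for projections of Mandelbrot measures. Separating one child from its siblings and averaging over the latter is a one-generation form of the argument of Lyons \cite{L97}. Settling a critical case through the case of equality in an inequality between a sum and its terms goes back to Kahane and Peyri\`ere \cite{KP76}. The existence of $k$ is known from \cite{BLM08}, and perturbing one jump is a classical way of producing densities, see \cite{BD09,DLS98}.

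Section \ref{sec:prelim} describes the model and establishes the two properties of $k$. Section \ref{sec:profile} contains the theorem, the inequality and the proof. A standard moment condition, which underlies the definition of the area, is checked in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The cell-system.}

Fix $\alpha<0$ and put $\beta:=-\alpha$. For a path $w$ and $s\in[0,\infty]$, write
\[
I_s(w):=\int_0^se^{\beta w(r)}\dd r.
\]
Let $\xi$ be a L\'evy process drifting to $-\infty$, with Laplace exponent $\psi(q):=\log\E(e^{q\xi(1)})$ and with a L\'evy measure $\Lambda$ that charges $(-\infty,0)$. The size $X$ of the initial cell is given by Lamperti's transformation, $X(I_s(\xi))=e^{\xi(s)}$. Each negative jump of $X$ creates a child whose size is the amount lost. Thus a jump $y<0$ of $\xi$ at time $s$ creates a child of size $e^{\xi(s-)}(1-e^y)$ at time $I_s(\xi)$. A cell born with size $x$ evolves as an independent copy of $(xX(tx^{\alpha}))_{t\geq0}$ and reproduces by the same rule.

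Cells are labelled by $\mathbb{U}:=\bigcup_{n\geq0}\mathbb{N}^n$, siblings being ranked by decreasing size at birth. We write $x_u$ for the size at birth of the cell $u$, $b_u$ for its birth-time, and $\cF_n:=\sigma(x_u,b_u:|u|\leq n)$. The law of the system is $\cP$, with expectation $\cE$. We keep $\P$ and $\E$ for L\'evy processes.

\paragraph{The branching random walk.}

The cumulant function is
\[
\kappa(q):=\psi(q)+\int_{(-\infty,0)}(1-e^y)^q\Lambda(\dd y).
\]
As in \cite{G19}, we assume that for some $\omega=\omega_->0$,
\begin{equation}\label{eq:cramer}
\kappa(\omega)=0,\qquad-\infty<\kappa'(\omega)<0.
\end{equation}
The derivative is taken on the right, and $\kappa$ may be infinite to the left of $\omega$. By the compensation formula, $m(q):=\cE(\sum_ix_i^q)$ equals $1-\kappa(q)/\psi(q)$ whenever $\kappa(q)\leq0$. Hence $m(\omega)=1$, $m<1$ just to the right of $\omega$, and
\begin{equation}\label{eq:drift}
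\cE\Big(\sum_ix_i^\omega\log x_i\Big)=m'(\omega)\in(-\infty,0),
\end{equation}
where the expectation converges absolutely.

The martingale $\mathcal{M}(n):=\sum_{|u|=n}x_u^\omega$ is uniformly integrable \cite{BBCK18}. Given \eqref{eq:drift}, Biggins' theorem \cite{B77,L97} states that this is equivalent to
\begin{equation}\label{eq:WlogW}
\cE(W\log^+W)<\infty,\qquad\text{where }W:=\mathcal{M}(1).
\end{equation}
Since \cite{BBCK18} also assumes that $\kappa$ has a second root, we verify \eqref{eq:WlogW} directly in the Appendix.

\paragraph{The Ulam tree and the intrinsic area measure.}

A leaf is a sequence $\ell\in\mathbb{N}^{\mathbb{N}}$. Its ancestor in generation $n$ is $\ell(n)$, and its height is $\zeta_\ell:=\lim_nb_{\ell(n)}$. The intrinsic area is the measure $\mathcal{A}$ on leaves which gives to the descendants of $u$ the mass $\lim_n\sum_{|v|=n}x_{uv}^\omega$. This mass has conditional mean $x_u^\omega$ given $\cF_{|u|}$. We study
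\[
A(t):=\mathcal{A}(\{\ell:\zeta_\ell\leq t\}),\qquad t\geq0.
\]

For a measure $\mu$ on $\mathbb{R}$, let $T_u\mu$ be $x_u^\omega$ times the image of $\mu$ under $s\mapsto b_u+x_u^\beta s$. On densities, this operation reads
\[
T_uf(t)=x_u^{\gamma}f\big((t-b_u)x_u^{-\beta}\big),\qquad\text{where }\gamma:=\omega-\beta=\omega_-+\alpha.
\]
A superscript $(u)$ denotes an object built from $u$ and its descendants, rescaled so that $u$ is born at time $0$ with size $1$. For $|u|=n$, these rescaled systems are independent copies of the whole system, and they are independent of $\cF_n$. Sorting the leaves by their ancestor in generation $n$ gives
\begin{equation}\label{eq:branching}
\dd A=\sum_{|u|=n}T_u\big(\dd A^{(u)}\big).
\end{equation}

\paragraph{The mean area.}

Let $\nu$ be the image of $\ind_{\{y<0\}}(1-e^y)^\omega\Lambda(\dd y)$ under $y\mapsto\log(1-e^y)$. By \eqref{eq:cramer}, it is a measure on $(-\infty,0)$ of total mass $c:=-\psi(\omega)\in(0,\infty)$. Let $\tilde\xi$ be the Esscher transform of $\xi$, that is, the L\'evy process whose law up to time $s$ has density $e^{\omega\xi(s)+cs}$ with respect to that of $\xi$. Let $N$ be an independent compound Poisson process with L\'evy measure $\nu$, jump times $\tau_1<\tau_2<\cdots$ and jumps $J_1,J_2,\dots$. Set
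\[
\eta:=\tilde\xi+N,\qquad S_0:=0,\qquad S_n:=\eta(\tau_n),\qquad I:=I_\infty(\eta).
\]
Adding the Laplace exponents of $\tilde\xi$ and $N$ shows that $\eta$ has exponent $\kappa(\omega+\cdot)$, so it is the process that also appears in \cite{BBCK18,G19}. Its mean is $\kappa'(\omega)<0$, and therefore $I<\infty$ almost surely. The next lemma is the usual many-to-one formula.

\begin{lem}\label{lem:mto}
For every $n\geq1$ and every measurable $g\geq0$,
\begin{equation}\label{eq:mto}
\cE\Big(\sum_{|u|=n}x_u^\omega\,g(b_u,\log x_u)\Big)=\E\big(g(I_{\tau_n}(\eta),S_n)\big).
\end{equation}
Moreover, the mean measure $\cE(\dd A)$ is the law of $I$.
\end{lem}

\begin{proof}
For $n=1$, the compensation formula shows that the left-hand side equals
\begin{multline*}
\int_0^\infty\dd s\int\nu(\dd y)\,\E\Big(e^{\omega\xi(s)}g\big(I_s(\xi),\xi(s)+y\big)\Big)\\
=\int_0^\infty e^{-cs}\dd s\int\nu(\dd y)\,\E\Big(g\big(I_s(\tilde\xi),\tilde\xi(s)+y\big)\Big).
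\end{multline*}
This is the right-hand side, because $(\tau_1,J_1)$ has law $e^{-cs}\dd s\,\nu(\dd y)$. The general case follows by induction, using the branching property on the left and the strong Markov property at $\tau_1$ on the right. In particular, for $g$ continuous on $[0,\infty]$, we have $\cE(\int g(b_{\ell(n)})\mathcal{A}(\dd\ell))=\E(g(I_{\tau_n}(\eta)))$. Letting $n\to\infty$ gives the last claim.
\end{proof}

Thus $(S_n)$ is a random walk with $\E(e^{qS_1})=m(\omega+q)$. By \eqref{eq:drift}, its steps are integrable and $S_n\to-\infty$ almost surely.

\begin{lem}\label{lem:k}
The variable $I$ has a density $k$, and $\int k\log^+k<\infty$. There is $R>0$ such that $k>0$ almost everywhere on $(0,R)$.
\end{lem}

\begin{proof}
Mecke's formula (\cite{LP17} Theorem 4.1) for the jumps of $N$ states that, for measurable $H\geq0$,
\[
\E\Big(\sum_{n\geq1}H(\tau_n,J_n,\eta)\Big)=\int\nu(\dd y)\int_0^\infty\dd s\,\E\big(H(s,y,\eta+y\ind_{[s,\infty)})\big).
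\]
Inserting a jump $y<0$ at time $s$ changes $I$ into
\[
t_y(s):=e^{\beta y}I+(1-e^{\beta y})I_s(\eta),
\]
which increases from $e^{\beta y}I$ to $I$ as $s$ runs over $(0,\infty)$. For measurable $g\geq0$, take $H(s,y,w):=e^{\beta w(s)}(e^{-\beta y}-1)g(I_\infty(w))$, so that $H(s,y,\eta+y\ind_{[s,\infty)})=t_y'(s)g(t_y(s))$ for almost every $s$. The change of variable $t=t_y(s)$ yields
\begin{equation}\label{eq:insertion}
\E\big(Zg(I)\big)=\int_0^\infty g(t)h(t)\dd t,
\end{equation}
where
\[
Z:=\sum_{n\geq1}e^{\beta S_n}(e^{-\beta J_n}-1)>0,\qquad h(t):=\int\nu(\dd y)\,\P(e^{\beta y}I<t<I)\leq c.
\]
We make three choices of $g$. Fix $\delta>0$ such that $\nu((-\infty,-\delta])>0$.

First, let $g$ be the indicator of a Lebesgue-null set. Since $Z>0$, we see that $I$ has a density $k$.

Second, $g=k$ gives $\E(Zk(I))\leq c$. As $\log^+k(I)\leq Zk(I)+\log^+(1/Z)$, we get
\[
\int k\log^+k\leq c+\E\big(\log^+(1/Z)\big).
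\]
The first index $K$ with $J_K\leq-\delta$ is geometric, so $\E|S_K|\leq\E(K)\,\E|S_1|<\infty$ by Wald's identity. Since $Z\geq(e^{\beta\delta}-1)e^{\beta S_K}$, the bound above is finite.

Third, $g=\ind_{\{k=0\}}$ shows that $k>0$ almost everywhere on $\{h>0\}$. Let $R>0$ belong to the support of $I$. For $t\in(e^{-\beta\delta}R,R)$ we have $\P(t<I<e^{\beta\delta}t)>0$, so $h(t)>0$. Hence $k>0$ almost everywhere on this interval. Then $e^{-\beta\delta}R$ also belongs to the support, and iterating covers $(0,R)$.
\end{proof}

\section{Existence of the profile}\label{sec:profile}

\subsection{Main result}

\begin{thm}[Ged \cite{G19}]\label{thm:main}
Assume \eqref{eq:cramer}. If $\alpha>-\omega_-$, then $\dd A$ is almost surely absolutely continuous with respect to the Lebesgue measure. It is almost surely singular if and only if $\alpha\leq-\omega_-$.
\end{thm}

The total mass of $\dd A$ has mean $1$, so $\dd A$ cannot be almost surely both singular and absolutely continuous. It is therefore enough to prove absolute continuity for $\gamma>0$ and singularity for $\gamma\leq0$.

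Our proof allows $-\xi$ to be a subordinator, a case left aside in \cite{G19}. The Fourier method of \cite{G19} also shows that the profile is square integrable. This is not part of the theorem, and we do not reprove it.

\subsection{Toolbox}

The function $\varphi(z):=z/(1+z)$ on $[0,\infty)$ is bounded, strictly increasing, concave and subadditive. For a jointly measurable random function $f\geq0$ on $\mathbb{R}$ with $\cE\int f<\infty$, define
\[
\Phi_f(\theta):=\cE\int f(t)\,\varphi(\theta f(t))\,\dd t,\qquad\theta>0.
\]
This quantity is finite and non-decreasing in $\theta$. It measures how much of the mass of $f$ lies where $f$ is at least of order $1/\theta$.

\begin{lem}\label{lem:main}
Let $(f^{(i)})_{i\geq1}$ be independent copies of $f$, independent of $\cF_1$. Put
\[
\bar f(t):=\cE(f(t)),\qquad F:=\sum_iT_if^{(i)},\qquad G:=\sum_iT_i\bar f.
\]
Then, for every $\theta>0$,
\begin{equation}\label{eq:main}
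0\leq\Phi_F(\theta)-\E\big(\Phi_f(\theta e^{\gamma S_1})\big)\leq\Phi_G(\theta).
\end{equation}
If the first inequality is an equality, then almost surely $T_i\bar f\cdot T_j\bar f=0$ almost everywhere for all $i\neq j$.
\end{lem}

\begin{proof}
Write $g_i:=T_if^{(i)}$. A change of variable and \eqref{eq:mto} give
\[
\cE\sum_i\int g_i\,\varphi(\theta g_i)=\cE\Big(\sum_ix_i^\omega\,\Phi_f(\theta x_i^\gamma)\Big)=\E\big(\Phi_f(\theta e^{\gamma S_1})\big).
\]
The difference in \eqref{eq:main} is therefore
\[
\cE\sum_i\int g_i\,\big(\varphi(\theta F)-\varphi(\theta g_i)\big),
\]
which is non-negative. Fix $t$. Given $\cF_1$, the variables $g_i(t)$ are independent, with means $T_i\bar f(t)$. By subadditivity, $\varphi(\theta F)-\varphi(\theta g_i)\leq\varphi(\theta\sum_{j\neq i}g_j)$, and by independence and Jensen's inequality,
\[
\cE\Big(g_i(t)\,\varphi\Big(\theta\sum_{j\neq i}g_j(t)\Big)\,\Big|\,\cF_1\Big)\leq T_i\bar f(t)\,\varphi(\theta G(t)).
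\]
Summing over $i$ and integrating gives the upper bound.

If the difference vanishes, then $g_ig_j=0$ holds $\cP\otimes\dd t$-almost everywhere for $i\neq j$, because $\varphi$ is strictly increasing. Taking the conditional expectation given $\cF_1$ proves the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{The absolutely continuous case, $\alpha>-\omega_-$.}

Here $\gamma>0$. By \eqref{eq:branching} and Lemmas \ref{lem:mto} and \ref{lem:k}, the measure $\cE(\dd A\,|\,\cF_n)$ has density
\[
f_n:=\sum_{|u|=n}T_uk.
\]
Hence, for each $r>0$, $(f_n)$ is a non-negative martingale under the finite measure $\cP\otimes\ind_{[0,r]}(t)\dd t$, in the filtration $\cF_n\otimes\mathcal{B}([0,r])$. We claim that
\begin{equation}\label{eq:UI}
\lim_{\theta\to0}\ \sup_{n\geq1}\Phi_{f_n}(\theta)=0.
\end{equation}
This suffices. Indeed, $\cE\int f_n\ind_{\{f_n>1/\theta\}}\leq2\Phi_{f_n}(\theta)$, so the martingale is uniformly integrable and converges in $L^1$ to $f_\infty:=\liminf_nf_n$. Since $A(r)$ is measurable with respect to $\bigvee_n\cF_n$, we obtain, with limits in $L^1(\cP)$,
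\[
A(r)=\lim_n\cE(A(r)\,|\,\cF_n)=\lim_n\int_0^rf_n(t)\dd t=\int_0^rf_\infty(t)\dd t.
\]
This holds almost surely for all rational $r>0$, so $\dd A(t)=f_\infty(t)\dd t$.

To prove \eqref{eq:UI}, apply Lemma \ref{lem:main} to $f=f_n$. Then $\bar f=k$, $F=f_{n+1}$ and $G=f_1$ almost everywhere, so
\[
\Phi_{f_{n+1}}(\theta)\leq\E\big(\Phi_{f_n}(\theta e^{\gamma S_1})\big)+\Phi_{f_1}(\theta).
\]
By induction, $\Phi_{f_n}(\theta)\leq\sum_{j=0}^{n-1}\E(\Phi_{f_1}(\theta e^{\gamma S_j}))$. As $\gamma>0$, we may choose $\epsilon\in(0,1]$ such that $\rho:=\E(e^{\epsilon\gamma S_1})=m(\omega+\epsilon\gamma)<1$. From $\varphi(z)\leq\min(1,z^\epsilon)$ we get
\[
\sum_{j\geq0}\E\big(\varphi(ze^{\gamma S_j})\big)\leq\sum_{j\geq0}\min(1,z^\epsilon\rho^j)\leq C\log(1+z^\epsilon),\qquad z\geq0,
\]
where $C$ depends only on $\rho$. (Count the terms equal to $1$ and sum the remaining geometric series.) Consequently,
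\[
\sup_{n\geq1}\Phi_{f_n}(\theta)\leq C\,\cE\int f_1\log\big(1+\theta^\epsilon f_1^\epsilon\big).
\]
By dominated convergence, \eqref{eq:UI} follows once we know that $\cE\int f_1\log^+f_1<\infty$. Now $f_1$ is the average of the functions $Wx_i^{-\omega}T_ik$ with weights $x_i^\omega/W$. The convexity of $z\log^+z$ thus gives
\begin{align*}
\int f_1\log^+f_1&\leq\sum_ix_i^\omega\int k\log^+\big(Wx_i^{-\beta}k\big)\\
&\leq W\log^+W+\beta\sum_ix_i^\omega|\log x_i|+W\int k\log^+k.
\end{align*}
The three terms have finite mean, by \eqref{eq:WlogW}, \eqref{eq:drift} and Lemma \ref{lem:k} respectively.\qed

\subsubsection{The singular case, $\alpha\leq-\omega_-$.}

Here $\gamma\leq0$. Let $a$ be the density of the absolutely continuous part of $\dd A$. By Lebesgue's differentiation theorem, $a=A'$ almost everywhere, so $a$ can be taken jointly measurable. Suppose, for a contradiction, that $\lambda:=\cE\int a>0$.

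The maps $T_u$ and countable sums preserve both absolute continuity and singularity. Hence \eqref{eq:branching} implies that, almost everywhere,
\begin{equation}\label{eq:a}
a=\sum_{|u|=n}T_ua^{(u)}.
\end{equation}
Let $\bar a(t):=\cE(a(t))$. For bounded continuous $g$, equations \eqref{eq:a} and \eqref{eq:mto} give
\[
\int g\,\bar a=\int\bar a(s)\,\E\Big(g\big(I_{\tau_n}(\eta)+e^{\beta S_n}s\big)\Big)\dd s\ \xrightarrow[n\to\infty]{}\ \lambda\,\E(g(I)).
\]
So $\bar a=\lambda k$. By Lemma \ref{lem:k}, $T_i\bar a$ is then positive almost everywhere on the interval $(b_i,b_i+Rx_i^\beta)$.

With positive probability, two of these intervals overlap, because two births can occur in quick succession. To check this, pick $y<0$ with $\Lambda((-\infty,y))>0$. Let $\sigma<\sigma'$ be the times of the first two jumps of $\xi$ in $(-\infty,y)$, and let $i,j$ be the children they create. Condition on $\sigma$, on the jump at $\sigma$, and on the path of $\xi$ with all its jumps in $(-\infty,y)$ removed. This fixes $x_i$, while $\sigma'-\sigma$ remains exponential. Since $b_j-b_i=\int_\sigma^{\sigma'}e^{\beta\xi(s)}\dd s$ tends to $0$ as $\sigma'\downarrow\sigma$, we have $b_i<b_j<b_i+Rx_i^\beta$ with positive probability.

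Now apply Lemma \ref{lem:main} to $f=a$, for which $F=a$ by \eqref{eq:a}. The overlap rules out equality, so $\Phi_a(\theta)>\E(\Phi_a(\theta e^{\gamma S_1}))$ for every $\theta>0$. Iterating, and then using that $\gamma\leq0$ and that $\Phi_a$ is non-decreasing, we find for all $n\geq1$
\[
\Phi_a(1)>\E\big(\Phi_a(e^{\gamma S_1})\big)\geq\E\big(\Phi_a(e^{\gamma S_n})\big)\geq\Phi_a(1)\,\P(S_n\leq0).
\]
The right-hand side tends to $\Phi_a(1)$, which is a contradiction. Hence $\lambda=0$, and $\dd A$ is almost surely singular.\qed

\section*{Appendix}

We check that \eqref{eq:cramer} implies \eqref{eq:WlogW}. Choose $p\in(1,2]$ with $\kappa(p\omega)<0$, so that $\psi(p\omega)<0$. Since $W$ does not depend on the labels of the children, we may label them so that the $b_i$ are stopping times of $X$. Put $V_i:=\sum_{j:\,b_j>b_i}x_j^\omega$. The intervals $(V_i,V_i+x_i^\omega)$ are disjoint subsets of $(0,W)$ of total length $W$. Integrating $pz^{p-1}$ over them gives
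\[
W^p\leq p\sum_ix_i^\omega\,(V_i+x_i^\omega)^{p-1}.
\]
By the strong Markov property, scaling and $m(\omega)=1$, the conditional mean of $V_i$ given the path of $X$ up to time $b_i$ is $X(b_i)^\omega$. Both $x_i$ and $X(b_i)$ are at most $X(b_i-)$. Jensen's inequality and the compensation formula then yield
\[
\cE(W^p)\leq2p\,\cE\Big(\sum_ix_i^\omega\,X(b_i-)^{(p-1)\omega}\Big)=2pc\int_0^\infty e^{s\psi(p\omega)}\dd s<\infty.
\]

\end{document}
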